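# Exact Surrogates for Quantum Architecture Search at Every Circuit Depth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Surrogate benchmarks for quantum architecture search (QAS) replace the training of a parametrized quantum circuit (PQC) by a prediction of its outcome. Present surrogates, including those of SQuASH, are regression models without an error guarantee. We show that fully optimized performance can be predicted without error. For a fixed number of qubits and each SQuASH gate set, one finite automaton returns the optimal performance of every architecture, of any depth, using one table lookup per gate. For Clifford gates and Pauli rotations on $n$ qubits, all but $2^{O(n^2)}$ rotations can be deleted without losing any reachable unitary, in time linear in the circuit length. The general constants are large, so we also solve two families of native gates explicitly. A universal three-qubit family reduces to at most 63 rotations, which is optimal. For an $n$-qubit family, we compute the optimal GHZ fidelity of any $m$-gate architecture in time $O(n+m)$. In contrast, every model that reads the SQuASH graph encoding errs by at least $3/8$ on some three-gate circuit.

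## I. Introduction

QAS methods spend much of their time training candidate circuits. The SQuASH benchmark of Martyniuk, Jung, Barta and Paschke [1] avoids this cost by predicting the result of training. It provides two three-qubit search spaces for preparing the Greenberger–Horne–Zeilinger (GHZ) state, GHZ_a and GHZ_b, and a four-qubit classification space, LS_a. All have depth at most 10. Its best graph networks have root mean squared errors of 0.0425, 0.0831 and 0.0507 on these spaces. The errors affect the search: on GHZ_b, a genetic algorithm reached fidelity 1 in all five runs with real evaluation, but in only one with the surrogate alone.

We ask whether a surrogate can be exact, and whether one finite model can serve all depths. The quantity we predict is the global optimum over the angles. SQuASH instead records the result of a limited COBYLA run. The two fidelities agree for circuits without parameters and whenever that run finds the optimum.

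The paper makes three **contributions**. (1) We prove that exact finite-state surrogates exist for all three SQuASH gate sets with the depth limit removed. (2) For both state preparation gate sets, we give a lossless reduction whose output size is independent of depth and quasi-polynomial in the Hilbert space dimension. (3) We give explicit constructions for two families of native gates, and prove that the SQuASH graph encoding cannot support an exact model.

Section II places these results in the literature. Section III constructs the surrogates, and Section IV applies them to the benchmark tasks. Section V states the limitations, and Section VI concludes. All results are proved, and no experiments are reported.

## II. Related Work

### A. Predictors and Benchmarks for QAS

Neural performance predictors [2] remain in use in recent search methods [3], and the survey [4] identifies their reliability as an important concern. HamQASBench [5] supplies exact reference states for its tasks, but candidate circuits are still optimized numerically. We know of no earlier predictor that is exact on all architectures over a universal gate set at constant cost per gate.

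### B. Reachability and Circuit Reduction

Dimensional expressivity analysis [6] removes parameters by a Jacobian rank test, which is a local criterion. Rotation merging is optimal for restricted classes of parameter maps [7], [8], but it does not shorten an alternating sequence of `rx` and `rz` gates. Compression to a depth-independent size is known for free-fermion circuits [9], and optimal matchgate circuits for Gaussian states are studied in [10]. Uniform finite generation [11] describes ansätze rich enough to fill their Lie group, and [12] bounds the depth at which a repeated Clifford block saturates its Lie algebra. A surrogate must also handle aperiodic architectures that never fill their group, and these are the subject of our reduction.

Our proofs use the classification of Pauli Lie algebras [13] and the idea of greedily cutting a word into pieces that contain every letter [14]. The explicit constructions draw on the three-gate relation used in [9], the connection between three qubits and $E_7$ [15], free-fermion simulation [16], and the Richardson–Springer action on involutions [17].

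## III. Benchmark Design

### A. Search Spaces

A *search space* on $n$ qubits consists of two finite lists:

- fixed gates, which generate a finite group up to global phase;
- trainable gates $e^{-i\theta H}$, each periodic in $\theta$ and hence tracing out a circle subgroup of $U(2^n)$.

An *architecture* $A$ is any finite sequence of these gates. Each occurrence of a trainable gate has its own angle. The *reachable set* $R(A)$ consists of all unitaries that $A$ implements, up to phase. A *task* is a bounded, phase-invariant function $f$ on unitaries, and the *label* of $A$ is

$$y(A)=\sup_{U\in R(A)}f(U).$$

All three SQuASH spaces have this form. Their fixed gates `h`, `x`, `sx`, `cx`, `cz`, `swap` and `id` are Clifford. Their rotations, controlled rotations and rotation layers are periodic. The bounds $[-\pi,\pi]$ in the GHZ spaces cover a full period up to phase, and LS_a specifies no bounds.

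Move all fixed gates to the end of $A$. A circle $T$ then becomes $D^{-1}TD$, where $D$ is the product of the fixed gates preceding it. These conjugates form a finite alphabet $\Sigma$. Thus $A$ determines a word $w=(T_1,\dots,T_m)$ over $\Sigma$, and up to phase

$$R(A)=C\,R(w),\qquad R(w)=T_m\cdots T_1, \tag{1}$$

where $C$ is the product of all fixed gates.

Deleting trainable gates from $A$ deletes the corresponding letters of $w$. We call the result a *subword*. Its reachable set is contained in $R(w)$, because angles can be set to zero. A subword is *equivalent* to $w$ if the two sets are equal. Replacing a contiguous piece of $w$ by an equivalent subword leaves $R(w)$ unchanged.

### B. Surrogate Models

For $S\subseteq\Sigma$, let $G_S$ be the group generated by the circles in $S$.

**Lemma 1.** *Each $G_S$ is a compact connected Lie group. There is an integer $l$ such that, for every nonempty $S\subseteq\Sigma$, each element of $G_S$ is a product of $l$ elements of circles in $S$.*

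*Proof.* The group $G_S$ is the connected Lie subgroup whose Lie algebra is generated by those of the circles. This algebra lies in $\mathfrak u(2^n)$, so its derived algebra is compact semisimple or zero. By Weyl's theorem, the commutator subgroup $G_S'$ is compact. Since $G_S/G_S'$ is abelian, $G_S=G_S'\prod_{T\in S}T$, which is compact.

A theorem of Lowenthal, extended in [11], states the following. If finitely many one-parameter subgroups generate a compact connected Lie group, then every group element is a product of a uniformly bounded number of their elements. Take the largest bound over the finitely many sets $S$. ∎

**Theorem 1 (exact surrogate).** *Every search space has the following properties.*

1. *There is a constant $b$ such that, in every architecture, all but at most $b$ trainable gates can be deleted without changing the reachable set.*
2. *Only finitely many reachable sets occur, so every task has finitely many labels.*
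3. *For every task, a deterministic finite automaton that reads the gates of $A$ outputs $y(A)$ exactly. Its states and transitions do not depend on the task.*

*Proof.* Put $b_0=0$ and $b_s=l(b_{s-1}+s)$. We show by induction that a word $w$ whose letter set $S$ has size $s$ has an equivalent subword of length at most $b_s$.

Cut $w$ from left to right, ending a piece as soon as it contains every letter of $S$. An incomplete piece may remain at the end.

Suppose there are at least $l$ complete pieces. Keep one occurrence of each letter in each of the first $l$ pieces, and delete everything else. The result $v$ has length $ls$ and contains every sequence of $l$ letters from $S$ as a subword. Lemma 1 gives

$$G_S\subseteq R(v)\subseteq R(w)\subseteq G_S.$$

Otherwise there are at most $l$ pieces in total. The incomplete piece uses fewer than $s$ distinct letters, and so does each complete piece without its last letter. Applying the induction hypothesis to these stretches leaves at most $l(b_{s-1}+1)$ letters. This proves the first claim with $b=b_{|\Sigma|}$.

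In (1), there are now finitely many possibilities for both $C$ and $R(w)$, which proves the second claim.

For the third claim, take the reachable sets as states, starting from $\{I\}$. A fixed gate $g$ maps the state $X$ to $gX$, and a trainable gate with circle $T$ maps it to $TX$. The output at $X$ is $\sup_X f$. ∎

For the SQuASH gates, the automaton can be constructed without training data. With the sines and cosines of the half-angles as variables, every reachable set is semialgebraic over the algebraic numbers. Equality of such sets is decidable by quantifier elimination [18]. A breadth-first search from $\{I\}$ therefore finds all states, and it terminates by Theorem 1. Quantifier elimination also returns each optimal GHZ fidelity as an algebraic number.

The hypothesis on fixed gates cannot be dropped. Parameter-free circuits of Hadamard and $\pi/8$ gates already give a dense set of fidelities on one qubit.

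### C. Reduction of Candidate Circuits

For an alphabet of $4^n-1$ Pauli axes, the preceding induction gives a bound that is at least doubly exponential in $n$. The next theorem does much better and covers the gate sets of GHZ_a and GHZ_b.

**Theorem 2 (lossless reduction).** *Let $A$ consist of $m$ Clifford gates and trainable Pauli rotations on $n$ qubits. In time $2^{O(n)}m$, one can delete all but at most $2^{70n^2+44n}$ rotations without changing $R(A)$.*

No bound below $4^n-1$ is possible, because some architectures reach every unitary up to phase, and fewer angles cannot cover a manifold of that dimension.

Letters are now nonidentity Pauli strings $P$, taken up to sign, with circles $T_P=\{e^{-ixP}\}$. Conjugation by $e^{-i\pi P/4}$ induces a permutation $\tau_P$ of the letters. It fixes $Q$ if $P$ and $Q$ commute, and otherwise sends $Q$ to the string proportional to $PQ$.

For a set $S$ of letters, let $\Gamma_S=\langle\tau_P:P\in S\rangle$, and call $\bar S=\Gamma_S S$ its *closure*. The operators $iQ$ with $Q\in\bar S$ form a basis of the Lie algebra of $G_S$. Since $\tau_{\gamma P}=\gamma\tau_P\gamma^{-1}$, we have $\Gamma_{\bar S}=\Gamma_S$.

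Call $S$ *connected* if its anticommutation graph is connected. The closure of a nonempty connected set is a *block*. For anticommuting letters, $\tau_P\tau_Q(P)=Q$, so $\Gamma_\Delta$ acts transitively on every block $\Delta$.

**Lemma 2.** *Let $\Delta$ be a block with $d$ elements. If $w$ is a concatenation of at least $26d^4$ pieces, each with closure $\Delta$, then $R(w)=G_\Delta$. The pieces may use different letters.*

*Proof.* Give $G_\Delta$ the bi-invariant metric induced by $2^{-n}\operatorname{tr}(X^\dagger Y)$. The operators $iQ$ with $Q\in\Delta$ are orthonormal.

*Step 1: any $d^2$ consecutive pieces supply every direction.* Write the $j$-th gate of this stretch as $e^{-i(\epsilon_j\pi/4+x_j)P_j}$ with $\epsilon_j\in\{0,1\}$. Let $C_j$ be the product of the first $j$ gates at $x=0$. The stretch implements a Clifford element $C\in G_\Delta$ times the ordered product of the gates

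$$\exp(-ix_jC_{j-1}^\dagger P_jC_{j-1}).$$

Position $j$ therefore supplies a rotation about $Q$ whenever $C_{j-1}QC_{j-1}^\dagger=\pm P_j$.

Assign $d$ consecutive pieces to each $Q\in\Delta$, and treat these groups in order. With all earlier $\epsilon_j$ fixed, let $B_t\subseteq\Delta$ be the set of images of $Q$ attainable after $t$ of its pieces. Then $B_{t+1}$ contains $B_t$, and it contains $\tau_P(B_t)$ for every letter $P$ of the next piece. If $B_{t+1}=B_t$, this set is $\Gamma_\Delta$-invariant and so equals $\Delta$. Hence $B_{d-1}=\Delta$, and we can steer $Q$ onto the first letter of its last piece.

Setting all unused $x_j$ to zero shows that the stretch reaches $C\Phi(x)$ for every $x\in\mathbb R^d$. Here $\Phi(x)=\prod_{Q\in\Delta}e^{-ix_QQ}$, in some fixed order.

*Step 2: the image of $\Phi$ contains a ball.* We have $\Phi^{-1}\partial_Q\Phi=-iV^\dagger QV$, where $V$ is a partial product with $\|V-I\|_{\rm op}\le\|x\|_1$. Each column of the Jacobian thus differs from the corresponding unit vector by at most $2\sqrt d\,\|x\|_2$. The Jacobian is therefore within $2d\|x\|_2$ of the identity in operator norm.

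On the ball $\|x\|_2\le1/(4d)$, its inverse has norm at most 2. A geodesic from $I$ of length less than $1/(8d)$ consequently lifts through $\Phi$ without leaving this ball. So the image of $\Phi$ contains the open ball $\mathcal B$ of radius $1/(8d)$ about $I$.

*Step 3: products of balls cover the group.* The ball $\mathcal B$ is invariant under conjugation. Hence $26d^2$ consecutive stretches reach a translate of $\mathcal B^{26d^2}$, which is the open ball of radius $13d/4$.

Let $\Delta_0$ be a maximal commuting subset of $\Delta$. Expanding in Pauli strings shows that the span of $i\Delta_0$ is its own centralizer in the Lie algebra, so it generates a maximal torus. Every element of $G_\Delta$ is thus conjugate to $\exp(-i\sum_{Q\in\Delta_0}x_QQ)$ with $|x_Q|\le\pi$. The diameter of $G_\Delta$ is at most $\pi\sqrt d<13d/4$. ∎

**Lemma 3.** *A strictly increasing chain of blocks on $n$ qubits has at most $7n$ members.*

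*Proof.* We use [13, Theorems 1 and 2]. The Lie algebra of a block with more than one element is a direct sum of $2^c$ copies of one of $\mathfrak{so}(p+1)$, $\mathfrak{so}(2^k)$, $\mathfrak{sp}(2^k)$ or $\mathfrak{su}(2^k)$. In the first case, the block contains $p$ strings whose anticommutation graph is a path.

The adjacency matrix of this path has rank at least $p-1$ over $\mathbb F_2$. It is a symplectic Gram matrix of vectors in $\mathbb F_2^{2n}$, so $p\le2n+1$. In the other cases $k\le n$, since the dimension is less than $4^n$. After writing $\mathfrak{so}(4)=\mathfrak{so}(3)^{\oplus2}$, each algebra has the form $\mathfrak s^{\oplus2^c}$, where $\mathfrak s$ is one of at most $5n$ simple algebras.

In a strict inclusion $\mathfrak s^{\oplus2^c}\subsetneq\mathfrak t^{\oplus2^{c'}}$, some projection embeds $\mathfrak s$ in $\mathfrak t$. Either $\dim\mathfrak t>\dim\mathfrak s$, which happens at most $5n-1$ times along the chain, or the total dimension at least doubles, which happens at most $2n-1$ times. At most one member of the chain is a singleton. ∎

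*Proof of Theorem 2.* Compute the word in (1) by Clifford conjugation, and put $K=26\cdot2^{8n}$. Split the letters into connected components. Different components commute, so the subword belonging to each can be treated separately.

Consider such a subword, with closure $\Delta$. Cut it greedily as

$$u_1a_1\,u_2a_2\cdots u_ka_k\,u_{k+1},$$

where each $a_i$ is a letter, each $u_ia_i$ has closure $\Delta$, and no $u_i$ has closure $\Delta$.

If $k\ge K$, keep one occurrence of each letter in each of the first $K$ pieces, and delete the rest. By Lemma 2, the reachable set is $G_\Delta$ both before and after the deletion.

If $k<K$, keep the letters $a_i$ and apply the whole procedure to each $u_i$. Each $u_i$ has at most $4^n$ components, and their closures are blocks strictly inside $\Delta$.

Let $L_t$ be the largest output length for a component in which the recursion has at most $t$ levels, with $L_0=0$. The two cases give $L_t\le K4^n(L_{t-1}+1)$, and hence $L_t\le(2K4^n)^t$. By Lemma 3, the total output length is at most

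$$4^n(52\cdot2^{10n})^{7n}\le2^{70n^2+44n}.$$

Each letter is processed on at most $7n$ levels. Computing components and updating closures costs $2^{O(n)}$ per letter and level. ∎

### D. An Optimal Reduction on Three Qubits

For a universal subset of the GHZ_b gates, the automaton has an explicit description.

**Proposition 1.** *Allow `rx` on all three qubits, `rz` on qubits 1 and 2, and `rzz` on the pairs $(1,2)$ and $(2,3)$. Every architecture has an equivalent subword with at most 63 rotations, and 63 is optimal. For every task, an exact automaton exists with $2{,}903{,}040$ states.*

*Proof.* The anticommutation graph is the path

$$Z_1-X_1-Z_1Z_2-X_2-Z_2Z_3-X_3$$

with $Z_2$ attached to $X_2$. This is the Dynkin diagram $E_7$. Its Weyl group $W$ has order $2{,}903{,}040$, and its longest element has length 63 [19].

We have $T_PT_P=T_P$, and $T_PT_Q=T_QT_P$ for commuting letters. For anticommuting letters, the Euler decomposition of $SU(2)$ gives $T_PT_QT_P=T_QT_PT_Q$. Any two reduced words for an element $g\in W$ are related by these commutation and braid moves [19, Theorem 3.3.1]. They therefore have the same reachable set.

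Scan the architecture, starting from $g=1$. If the simple reflection $s$ of the next gate lengthens $g$, keep the gate and replace $g$ by $gs$. Otherwise $g$ has a reduced word ending in $s$, so the gate is redundant and can be deleted. The retained word is reduced, and $g$ determines its reachable set.

For optimality, we check that the closure contains all 63 strings. The five letters on qubits 1 and 2 generate all strings $P\otimes I$ with $P\ne I$. Acting on $Z_2Z_3$, they give every $P\otimes Z$, and $X_3$ then gives every $P\otimes Y$. Combining $P\otimes Z$ and $Q\otimes Y$ for distinct commuting $P,Q$ gives every $P'\otimes X$ with $P'\ne I$. Combining two strings with the same first factor gives those supported on qubit 3. By Lemma 1, some architecture reaches $SU(8)$, which requires at least 63 angles. ∎

## IV. Benchmark Evaluation

### A. State Preparation

The task is $f(U)=|\langle\mathrm{GHZ}_n|U|0^n\rangle|^2$, where $|\mathrm{GHZ}_n\rangle=(|0^n\rangle+|1^n\rangle)/\sqrt2$.

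We first examine the graph encoding as specified in [1]. Nodes record gate types and angles. Edges join consecutive gates on a wire and record the qubit roles of the destination gate.

**Proposition 2.** *Every function of this encoding has error at least $3/8$ on some three-gate circuit in GHZ_a.*

*Proof.* The circuit `h(1), cx(1,2), cx(2,3)` has fidelity 1. The circuit `h(2), cx(1,2), cx(2,3)` prepares $(|000\rangle+|011\rangle)/\sqrt2$ and has fidelity $1/4$. Both are encoded as the path `h` → `cx` → `cx`, with edge attributes $(-1,1,0)$ and $(0,-1,1)$. They receive the same prediction, although their labels differ by $3/4$. ∎

These circuits have no parameters, so the bound also holds for the COBYLA labels, whatever the network or the amount of data. The automaton of Theorem 1 has error zero on the same space.

We next give an exact surrogate that needs no precomputed table and scales to any $n\ge2$. It uses a subset of the GHZ_b gate types on a line: `rx` on every qubit, `rzz` on neighbouring qubits, and `rz` on the two ends. Put $N=2n+2$ and number the axes as

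$$h_1,\dots,h_{N-1}=Z_1,\ X_1,\ Z_1Z_2,\ X_2,\ \dots,\ Z_{n-1}Z_n,\ X_n,\ Z_n.$$

Consecutive axes anticommute, and all other pairs commute.

The surrogate stores a perfect matching of the positions $1,\dots,N$, where $z(a)$ denotes the partner of $a$.

1. Start with the pairs $\{1,2\},\{3,4\},\dots,\{N-1,N\}$.
2. At a gate with axis $h_k$, exchange the partners of $k$ and $k+1$ if $z(k)<z(k+1)$.
3. At the end, output 1 if $z(1)=N$ and $z(2)=N-1$. Otherwise output $1/2$.

**Theorem 3 (explicit GHZ surrogate).** *For every architecture with $m$ of these gates, the algorithm returns the optimal GHZ fidelity in time $O(n+m)$. Optimal angles are multiples of $\pi/2$ without loss of generality and can be found in polynomial time. The smallest architectures with fidelity 1 have exactly $4n-2$ gates.*

*Proof. Step 1: the covariance matrix.* For $a<b$, define the Hermitian Pauli operator

$$\Lambda_{ab}=i^{b-a-1}h_a\cdots h_{b-1}.$$

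Let $M$ be the antisymmetric matrix with entries $M_{ab}=\langle\Lambda_{ab}\rangle$ in the current state. The axis $h_k$ anticommutes with $\Lambda_{ab}$ if and only if exactly one of $a,b$ lies in $\{k,k+1\}$. For $b>k+1$,

$$ih_k\Lambda_{k+1,b}=\Lambda_{k,b},\qquad ih_k\Lambda_{k,b}=-\Lambda_{k+1,b},$$

and the same relations hold in the second index. Thus $e^{-i\theta h_k/2}$ maps $M$ to $OMO^T$, where $O$ rotates the coordinates $k,k+1$ by $\theta$.

In the state $|0^n\rangle$, the only nonzero entries above the diagonal are $M_{2j-1,2j}=1$. Hence $M$ is always orthogonal. We also have $\Lambda_{1N}=\pm X^{\otimes n}$ and $\Lambda_{2j+1,2j+2}=Z_jZ_{j+1}$ for $1\le j<n$.

*Step 2: a rank bound.* For $i<j$, let $M[i,j]$ be the submatrix with rows $\le i$ and columns $\ge j$. Put $r(i,j)=\#\{a\le i:z(a)\ge j\}$. We claim that, after every gate and for all angles,

$$\operatorname{rank}M[i,j]\le r(i,j). \tag{2}$$

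Equality holds initially. A gate with axis $h_k$ changes neither side unless $i=k$ or $j=k+1$. In the three remaining cases, all quantities refer to the updated $M$ and $z$, which satisfies $z(k)>z(k+1)$.

- If $i=k$ and $j\ge k+2$, comparison with the unaffected submatrices bounds the rank by $\min\{r(k+1,j),\,r(k-1,j)+1\}$. This equals $r(k,j)$, because $k$ has the larger partner.
- If $j=k+1$ and $i\le k-1$, the rank is at most $\min\{r(i,k),\,r(i,k+2)+1\}$. This equals $r(i,k+1)$, because $k+1$ has the smaller partner.
- If $(i,j)=(k,k+1)$, the rank is at most $r(k-1,k+2)+2$. Either $z(k)>k$ or $z(k+1)<k$, so $r(k,k+1)\ge r(k-1,k+2)+1$. The rank therefore exceeds $r(k,k+1)$ by at most one.

A parity argument finishes the last case. We have $r(k,k+1)\equiv k\pmod2$, since the other positions up to $k$ are matched among themselves. Let $E=M[k,k+1]$, and let $D$ be the upper left $k\times k$ submatrix of $M$. Orthogonality gives $EE^T=I+D^2$. On the kernel of this matrix, the real operator $D$ squares to $-I$, so the kernel has even dimension. Thus $\operatorname{rank}E\equiv k\pmod2$ as well, and (2) follows.

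*Step 3: the output $1/2$ is correct.* Every state has GHZ fidelity at most $(1+\langle X^{\otimes n}\rangle)/2$. If $z(1)\ne N$, then (2) forces $M_{1N}=0$, so the fidelity is at most $1/2$.

If $z(1)=N$ but $z(2)\ne N-1$, the $2\times2$ matrix $M[2,N-1]$ has rank at most one. The unitary $e^{-i\alpha(Z_1-Z_n)/2}$ fixes the GHZ state and so preserves the fidelity. It rotates the two rows of this matrix by $\alpha$ and mixes its two columns. Choose $\alpha$ so that the first row vanishes. Then $M_{1N}=0$, and the fidelity is again at most $1/2$.

In both cases, setting all angles to zero attains $1/2$.

*Step 4: the output 1 is correct.* Regard the algorithm as swapping adjacent tokens that are joined in pairs. Mark the four tokens that finish at $1,2,N-1,N$. Assign the angle $\pi/2$ to each gate at which the algorithm moves a marked token, and zero to all other gates.

Under these swaps alone, the marked tokens follow their original paths. The unmarked tokens never pass each other, so they finish in the pairs $\{3,4\},\dots,\{N-3,N-2\}$. By Step 1, the resulting state is stabilized by $\pm X^{\otimes n}$ and by $\pm Z_jZ_{j+1}$ for all $j$. It differs from the GHZ state by a Pauli operator.

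It remains to remove this operator. For $2\le k\le N-2$, both marked pairs finish across the cut between $k$ and $k+1$, whereas at most one initial pair crosses it. Hence $h_k$ occurs in the architecture. At least one of $h_1,h_{N-1}$ also occurs, since $\{1,N\}$ is not an initial pair. The axes that occur therefore generate the whole Pauli group up to phase.

Adding $\pi$ to an angle multiplies the output by that gate's axis times a product of later axes, up to phase. By this triangular form, such changes produce every Pauli correction. Gaussian elimination over $\mathbb F_2$ finds the required one.

*Step 5: the gate count.* As a permutation, $z$ starts with $N/2$ inversions and gains at most two per gate. If the output is 1, every pair of positions meeting $\{1,2,N-1,N\}$ is an inversion, and so is every inner matched pair. This gives at least $6+4(N-4)+(N-4)/2$ inversions. At least $2N-6=4n-2$ gates are therefore needed.

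The sequence $h_2,\dots,h_{N-1},h_3,\dots,h_{N-2}$ attains this bound. Its first sweep carries the partner of 1 to $N$, and its second carries the partner of 2 to $N-1$. ∎

Theorem 3 defines a benchmark of any width with exact labels and a known optimal gate count. For $n=3$, the optimum is ten gates, so it lies within the depth limit of GHZ_b.

### B. Classification

In LS_a, a fixed feature map precedes the ansatz. Training accuracy is therefore a function of the ansatz unitary, and Theorem 1 gives an exact surrogate for its optimum at every depth. This includes the range above 95%, where [1] reports that the learned model often fails.

The same automaton can output any other quantity determined by $R(A)$, such as the best test accuracy among the global minimizers of a continuous training loss. Changing the dataset changes only the output table. Since `crx` and `cry` are not single Pauli rotations, the size bound of Theorem 2 does not apply to this space.

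## V. Discussion

The authors of [1] suggest that classification may suit state preparation better than regression. Theorem 1 supports this suggestion. The optimal fidelities form a finite set, so distinct values are separated by a gap $\delta>0$ that does not depend on depth. Any estimate with error below $\delta/2$ determines the exact label.

The results have three limitations. First, they concern global optima. They describe what an architecture can achieve and do not predict when a local optimizer stalls. We therefore claim no error figure on the COBYLA-labelled test sets of [1].

Second, Theorems 1 and 2 establish independence of depth, but their constants give no speedup at the depths 6 and 10 used in SQuASH. The directly implementable results are the reduction in Proposition 1 and the surrogate in Theorem 3. Both cover subsets of the native gates, and we have not computed an output table for Proposition 1.

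Third, the proofs require noiseless gates with independent angles. They do not cover parameters shared between different positions in a circuit.

## VI. Conclusion and Outlook

At a fixed number of qubits, the architectures over each SQuASH gate set have only finitely many reachable sets. Their optimal performance is therefore computed exactly by a finite automaton, however deep they are. For Clifford gates and Pauli rotations, the number of rotations that must be retained in the worst case lies between $4^n-1$ and $2^{O(n^2)}$. It remains open whether $2^{O(n)}$ always suffices, and whether the smallest exact automata for the full GHZ_a and GHZ_b gate sets are small enough to tabulate.
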